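\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=6.5in]{geometry}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}

\begin{document}

\title[Coprime subdegrees of twisted wreath groups]{A short proof of the Chua--Giudici--Morgan theorem on coprime subdegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chua, Giudici and Morgan answered a question of Dolfi, Guralnick, Praeger and Spiga by determining which members of a family $G(m,q)$ of primitive twisted wreath groups have nontrivial coprime subdegrees. We give a short proof of their theorem. It rests on a criterion for a subgroup $K\wr S_m$ of the point stabiliser to fix a second point, expressed in terms of multisets of cosets of $K$. Apart from this we need only Sylow's theorem and the classical subgroup structure of $\PSL(2,q)$.
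\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite transitive permutation group and let $\alpha$ be a point. The lengths of the orbits of $G_\alpha$ are the \textit{subdegrees} of $G$, and those coming from orbits other than $\{\alpha\}$ are called \textit{nontrivial}. We are concerned with primitive groups of twisted wreath type (TW), for which the standard references are \cite{Baddeley} and \cite[Section 4.7]{DM}. Their smallest subdegrees are studied in \cite{GLPST}, and Fawcett \cite{Fawcett} has shown that many of them have a regular suborbit.

Interest in coprime subdegrees goes back to a 1935 theorem of Weiss, which is discussed in \cite{DGPS}. Dolfi, Guralnick, Praeger and Spiga \cite{DGPS,DGPS2} proved that a primitive group never has three pairwise coprime nontrivial subdegrees, and that two can occur only for the almost simple, product action and TW types. They found a single example of type TW. Chua, Giudici and Morgan \cite{CGM} placed it in a family $G(m,q)$, built from $\PSL(2,q)\wr S_m$ for $m\geqslant 2$ and prime powers $q\geqslant 4$ (see Definition \ref{def}), and proved the following.

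\begin{theorem}[{\cite[Theorem 1.1]{CGM}}]\label{main}
Let $m\geqslant 2$ and let $q\geqslant 4$ be a prime power with $q\neq 5$. Then $G(m,q)$ has a pair of nontrivial coprime subdegrees precisely when
\begin{enumerate}
\item $q\equiv 3\pmod 4$ or $q=29$, or
\item $q$ is even and $m\geqslant 3$.
\end{enumerate}
\end{theorem}

No group is lost by assuming $q\neq5$, because $G(m,5)\cong G(m,4)$. This convention appears in \cite[Section 7]{CGM}, and it is needed in the statement, since $G(m,5)$ does have nontrivial coprime subdegrees when $m\geqslant3$.

The only earlier proof that we know of is the one in \cite{CGM}. It uses the list of maximal coprime factorisations of simple groups from \cite{DGPS} and a study of the intersections of conjugates of $A_5$ in $\PSL(2,q)$. For $m=2$ it also determines the maximal subgroups of $T\wr S_2$ and $T\times T$, where $T=\PSL(2,q)$, and then examines the possible two-point stabilisers case by case. That work gives finer results too, namely many exact subdegrees and a description of the coprime pairs when $m=2$, which we do not reprove.

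Our proof avoids all of these steps. Lemma \ref{criterion} gives a necessary and sufficient condition for $K\wr S_m$ to fix a second point, so it both constructs subdegrees and excludes them. Lemma \ref{divides} replaces the subgroup structure of $T\wr S_m$ by a divisibility argument. A single inequality then supplies the extra subdegree for $q=29$, and Sylow's theorem reduces the case where $m=2$ and $q$ is even to one subgroup. The subgroups used for the existence half are among those considered in \cite{CGM}, and other debts are recorded where they arise. Result numbers in \cite{CGM} refer to the arXiv version of January 2018.

\section{Twisted wreath groups}

Let $T$ be a finite nonabelian simple group, let $m\geqslant 2$ and put $H=T\wr S_m$. Let $N$ be the group, under pointwise multiplication, of all functions $f:T^m\to T$ satisfying
\begin{equation}\label{equivariant}
f(x_1t,\ldots,x_mt)=f(x_1,\ldots,x_m)^t\qquad\text{for all } x_1,\ldots,x_m,t\in T.
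\end{equation}
We write $\id$ for its identity. The group $H$ acts on $N$ by automorphisms: $f^y(x)=f(yx)$ for $y\in T^m$, while $f^\sigma(x)=f(\sigma x\sigma^{-1})$ for $\sigma\in S_m$, so that $S_m$ permutes the variables.

\begin{defn}\label{def}
The group $G(m,T)$ is $N\rtimes H$ acting on $N$, where $N$ acts by right multiplication and $H$ acts as above. We write $G(m,q)$ for $G(m,\PSL(2,q))$.
\end{defn}

In \cite{CGM} the elements of $N$ are the functions $f:H\to T$ with $f(z\,(t,\ldots,t)\sigma)=f(z)^t$ for all $z\in H$, $t\in T$ and $\sigma\in S_m$. Restriction to $T^m$ identifies these with ours, the inverse being given by $f(x\sigma)=f(x)$. The group $G(m,T)$ is primitive of type TW by \cite[Lemma 4.7A]{DM}, although we shall not use this. The stabiliser of $\id$ is $H$, so the nontrivial subdegrees are the numbers $|f^H|=|H:H_f|$ with $f\neq\id$.

The ``if'' half of the next lemma is a form of the construction in \cite[Lemma 2.6]{CGM}, which is modelled on \cite{DGPS} and \cite{GLPST}. For $m=2$, a centraliser condition related to the ``only if'' half appears in \cite[Lemma 7.6]{CGM}.

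\begin{lemma}\label{criterion}
Let $K\leqslant T$ and let $\Delta$ be the set of right cosets of $K$ in $T$. Suppose that either
\begin{enumerate}
\item $D=K^m$ and $X$ is the set of ordered $m$-tuples from $\Delta$, or
\item $D=K\wr S_m$ and $X$ is the set of multisets of size $m$ from $\Delta$.
\end{enumerate}
Then $D$ fixes an element of $N\setminus\{\id\}$ if and only if $\mathbf{C}_T(T_\omega)\neq1$ for some $\omega\in X$.
\end{lemma}

\begin{proof}
A function $f$ is fixed by $D$ exactly when $f(x_1,\ldots,x_m)$ depends only on the tuple, respectively the multiset, formed by $Kx_1,\ldots,Kx_m$. By \eqref{equivariant}, the fixed points of $D$ in $N$ therefore correspond to the maps $F:X\to T$ with $F(\omega^t)=F(\omega)^t$ for all $\omega\in X$ and $t\in T$. For any such map, $F(\omega)$ centralises $T_\omega$. Conversely, if $1\neq c\in\mathbf{C}_T(T_\omega)$, then we obtain such a map by setting $F(\omega^t)=c^t$ for $t\in T$, and $F=1$ outside the orbit of $\omega$.
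\end{proof}

Let $T_1,\ldots,T_m$ be the direct factors of $T^m$. The following lemma implies \cite[Corollary 5.4]{CGM}. The device of passing to a normal subgroup is also used in the proof of \cite[Theorem 1.2]{DGPS}.

\begin{lemma}\label{divides}
Let $f\in N\setminus\{\id\}$. Then $|T_i:T_i\cap H_f|$ divides $|f^H|$ for every $i$, and $T_i\not\leqslant H_f$ for some $i$. In particular, every nontrivial subdegree is divisible by the index of a proper subgroup of $T$.
\end{lemma}

\begin{proof}
The orbits of a normal subgroup of a transitive group all have the same length. Since $T_i\trianglelefteq T^m\trianglelefteq H$, it follows that $|f^{T_i}|$ divides $|f^{T^m}|$, which divides $|f^H|$. If every $T_i$ fixed $f$, then $f$ would be constant, and by \eqref{equivariant} its value would lie in $Z(T)=1$.
\end{proof}

\section{Results about $\PSL(2,q)$}

From now on $T=\PSL(2,q)$, where $q\geqslant4$ is a power of the prime $p$ and $q\neq5$. Put $d=(2,q-1)$, so that $|T|=q(q^2-1)/d$. The group $T$ is $2$-transitive on the $q+1$ points of the projective line. The stabiliser $P$ of a point has order $q(q-1)/d$, and it has a normal Sylow $p$-subgroup which is transitive on the other $q$ points. The stabiliser of two points is cyclic of order $(q-1)/d$. We also need the following classical facts, which go back to Dickson; see \cite[II.8.3--8.5 and II.8.27]{Huppert}.

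\begin{theorem}\label{dickson}
\begin{enumerate}
\item The group $T$ has cyclic subgroups of orders $(q-1)/d$ and $(q+1)/d$, and every element of order prime to $p$ is conjugate into one of them. The normaliser in $T$ of a nontrivial subgroup of one of these cyclic groups is dihedral, of order $2(q-1)/d$ or $2(q+1)/d$ respectively.
\item Every proper subgroup of $T$ is isomorphic to one of the following: a subgroup of $P$; a subgroup of a dihedral group of order $2(q\pm1)/d$; $\PSL(2,r)$ or $\PGL(2,r)$, where $q=r^k$ with $k\geqslant2$; $A_4$, $S_4$ or $A_5$.
\item If $5$ divides $q^2-1$, then $T$ has a subgroup isomorphic to $A_5$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{index p}
If $A<T$ and $p$ does not divide $|T:A|$, then $A$ fixes a point of the projective line. In particular, $q+1$ divides $|T:A|$.
\end{lemma}

\begin{proof}
The group $A$ contains a Sylow $p$-subgroup of $T$, which fixes one point and is transitive on the rest. If $A$ moved that point, then it would be transitive, and so would contain the unique Sylow $p$-subgroup of every point stabiliser. These subgroups generate the simple group $T$, a contradiction.
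\end{proof}

\begin{lemma}\label{index q+1}
Suppose that $B<T$ and $|T:B|$ is coprime to $q+1$. Then $q\equiv3\pmod4$, or $q=29$, or $q$ is even and $q-1$ divides $|T:B|$.
\end{lemma}

\begin{proof}
Assume that $q\not\equiv3\pmod4$. Then $d(q+1)$ divides $|T|$ and is coprime to $|T:B|$, so it divides $|B|$. The $p'$-part of $|B|$ therefore exceeds $q$. In Theorem \ref{dickson}(2) this excludes the subgroups of $P$, the subgroups of the dihedral group of order $2(q-1)/d$, and the groups $\PSL(2,r)$ and $\PGL(2,r)$. Hence $|B|$ divides $2(q+1)/d$, or $B$ is $A_4$, $S_4$ or $A_5$.

Suppose that $q$ is even. In the second case the odd number $q+1\geqslant5$ divides $12$, $24$ or $60$, which forces $q=4$ and $B\cong A_5\cong T$, a contradiction. So $|B|$ divides $2(q+1)$, and $q-1$ divides $|T:B|$.

Suppose that $q\equiv1\pmod4$. As $2(q+1)$ divides $|B|$, we are in the second case. Thus $q+1$ divides $12$ or $30$, and so $q=9$ or $29$. If $q=9$, then $|T|=360$ and $|T:B|$ is coprime to $10$, so $40$ divides $|B|$, which is impossible.
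\end{proof}

The next proof is the union bound familiar from work on base sizes, as in \cite{LS}.

\begin{lemma}\label{29}
If $q=29$ and $K\cong A_5$ is a subgroup of $T$, then $K\cap K^s=1$ for some $s\in T$.
\end{lemma}

\begin{proof}
If $K\cap K^s\neq1$, then $R^s=R'$ for some subgroups $R,R'$ of $K$ of the same prime order. By Theorem \ref{dickson}(1), each pair $(R,R')$ accounts for at most $|N_T(R)|\leqslant30$ elements $s$. Now $K$ has $15$, $10$ and $6$ subgroups of orders $2$, $3$ and $5$ respectively, and
\[ 30\,(15^2+10^2+6^2)=10830<12180=|T|. \qedhere \]
\end{proof}

\section{Constructing coprime subdegrees}

\begin{theorem}\label{existence}
For each row of Table \ref{table}, the group $G(m,q)$ has a nontrivial subdegree dividing $n$. Consequently, it has nontrivial coprime subdegrees in cases (1) and (2) of Theorem \ref{main}.
\end{theorem}

\begin{table}[ht]
\caption{Subgroups $D$ of $H$ that fix an element of $N\setminus\{\id\}$}\label{table}
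\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Row & $m$ & $q$ & $D$ & $n=|H:D|$\\
\hline\hline
1 & $\geqslant3$ & all & $P\wr S_m$ & $(q+1)^m$\\
2 & $2$ & odd & $P\times P$ & $2(q+1)^2$\\
\hline
3 & all & even & $C_{q+1}\wr S_m$ & $(q(q-1))^m$\\
4 & all & $\equiv3\pmod4$ & $D_{q+1}\wr S_m$ & $(q(q-1)/2)^m$\\
5 & all & $29$ & $A_5\wr S_m$ & $203^m$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
The subgroups in the table exist by Theorem \ref{dickson}; here $D_{q+1}$ is dihedral of order $q+1$. If $D$ fixes some $f\neq\id$, then $|f^H|$ divides $n$. By Lemma \ref{criterion} it is therefore enough to find, in each row, some $\omega\in X$ for which $T_\omega$ has nontrivial centraliser in $T$. This certainly holds if $T_\omega$ is abelian or has nontrivial centre.

In Rows 1 and 2 we identify $\Delta$ with the projective line and choose distinct points $\alpha$ and $\beta$. In Row 1 let $\omega$ be the multiset containing $\alpha$ with multiplicity $m-1\geqslant2$ and $\beta$ once, and in Row 2 let $\omega$ be the ordered pair $(\alpha,\beta)$. In both cases $T_\omega=T_\alpha\cap T_\beta$ is cyclic.

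In Rows 3 and 4 the group $K=C_{q+1}$ or $D_{q+1}$ has nontrivial centre, since $4$ divides $q+1$ in Row 4. Let $\omega$ consist of $m$ copies of the coset $K$, so that $T_\omega=K$.

In Row 5 take $K$ and $s$ as in Lemma \ref{29}, and let $\omega$ consist of $m-1$ copies of $K$ and one of $Ks$. Then $T_\omega$ permutes these two cosets with kernel $K\cap K^s=1$, so $|T_\omega|\leqslant2$.

Finally, in Rows 1 and 2 every prime divisor of $n$ divides $q+1$, whereas in Rows 3--5 the number $n$ is coprime to $q+1$. In cases (1) and (2) of Theorem \ref{main}, one row of each kind applies.
\end{proof}

\section{Characterisation results}

The next lemma is essentially the even case of \cite[Lemma 7.10]{CGM}.

\begin{lemma}\label{no fixed point}
If $m=2$ and $q$ is even, then $P\wr S_2$ fixes no element of $N\setminus\{\id\}$.
\end{lemma}

\begin{proof}
Let $\omega$ be a multiset of size $2$ from the projective line. Then $T_\omega$ is the stabiliser of a point or of an unordered pair of points, so it properly contains a two-point stabiliser $C$. We may take $C$ to be the diagonal subgroup of $T=\SL(2,q)$, of order $q-1>1$. Since $q$ is even, each nonidentity element of $C$ has distinct eigenvalues, and so has centraliser $C$. It follows that $\mathbf{C}_T(T_\omega)\leqslant C$, and also that no nonidentity element of $C$ centralises $T_\omega$. Hence $\mathbf{C}_T(T_\omega)=1$, and Lemma \ref{criterion} applies.
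\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One direction is Theorem \ref{existence}. For the other, let $a$ and $b$ be nontrivial coprime subdegrees of $G(m,q)$, labelled so that $p$ does not divide $a$. By Lemma \ref{divides}, each is divisible by the index of a proper subgroup of $T$. Lemma \ref{index p} shows that $q+1$ divides $a$, so $b$ is coprime to $q+1$. Lemma \ref{index q+1} now shows that $q\equiv3\pmod4$, or $q=29$, or $q$ is even and $q-1$ divides $b$.

It remains to exclude the last possibility when $m=2$. In that case $a$ is coprime to $q(q-1)$. Write $a=|f^H|$ with $f\neq\id$. As $a$ is odd, $H_f$ contains a Sylow $2$-subgroup of $H$. After replacing $f$ by another element of its orbit, we may therefore assume that $S_2\leqslant H_f$. Put $A=\{t\in T\mid (t,1)\in H_f\}$, so that $A\wr S_2\leqslant H_f$. By Lemma \ref{divides}, the subgroup $A$ is proper and $|T:A|$ divides $a$. Thus $|T:A|$ is coprime to $q(q-1)$, and so it divides $q+1$. By Lemma \ref{index p}, $A$ is the full stabiliser of a point of the projective line, and we may take this stabiliser as $P$. Then $P\wr S_2$ fixes $f$, contrary to Lemma \ref{no fixed point}.
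\end{proof}

\begin{thebibliography}{9}

\bibitem{Baddeley} R.~W. Baddeley, Primitive permutation groups with a regular nonabelian normal subgroup, \textit{Proc. London Math. Soc.} (3) \textbf{67} (1993), 547--595.

\bibitem{CGM} A.~Y. Chua, M. Giudici and L. Morgan, Coprime subdegrees of twisted wreath permutation groups, arXiv:1801.02456 (2018).

\bibitem{DM} J.~D. Dixon and B. Mortimer, \textit{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{DGPS} S. Dolfi, R. Guralnick, C.~E. Praeger and P. Spiga, Coprime subdegrees for primitive permutation groups and completely reducible linear groups, \textit{Israel J. Math.} \textbf{195} (2013), 745--772; arXiv:1109.6559.

\bibitem{DGPS2} S. Dolfi, R. Guralnick, C.~E. Praeger and P. Spiga, On the maximal number of coprime subdegrees in finite primitive permutation groups, \textit{Israel J. Math.} \textbf{216} (2016), 107--147; arXiv:1203.2728.

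\bibitem{Fawcett} J.~B. Fawcett, Bases of twisted wreath products, arXiv:2102.02190 (2021).

\bibitem{GLPST} M. Giudici, C.~H. Li, C.~E. Praeger, \'A. Seress and V. Trofimov, On minimal subdegrees of finite primitive permutation groups, in \textit{Finite Geometries, Groups, and Computation}, de Gruyter, 2006.

\bibitem{Huppert} B. Huppert, \textit{Endliche Gruppen I}, Springer, 1967.

\bibitem{LS} M.~W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, \textit{J. Amer. Math. Soc.} \textbf{12} (1999), 497--520.

\end{thebibliography}

\end{document}
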